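\documentclass[twocolumn,amsmath,amssymb,prd,nofootinbib]{revtex4}

\begin{document}

\title{Exact mass and radius limits for hybrid stars with interacting quark and baryonic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exact set of masses and radii of regular, static hybrid stars whose stiffness is bounded. No conformal symmetry or metric ansatz is assumed, and the law of interaction between quark and baryonic matter is left free. The limit on the sound speed may be constant, or may fall with pressure, as from the causal value in baryonic matter to the bag model value in quark matter. We prove that every core obeying the limit can be replaced by one that saturates it, without changing the space time outside the core and without raising the central pressure. For any given envelope, the allowed mass-radius region is therefore filled by a two parameter family of stars. Sharp bounds on the compactness, mass, radius and central pressure follow, for any number of phase transitions. The causal Buchdahl bound, numerically $M/R\leq 0.3636$, is proved as a special case.
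\end{abstract}

\maketitle

\section{Introduction}

The centre of a neutron star is several times denser than an atomic nucleus, and it is not known whether baryons survive there or dissolve into quarks. A star containing both kinds of matter is called a hybrid star. Pulsars of about two solar masses \cite{demorest,antoniadis,fonseca} require the matter to be stiff, but they do not reveal its composition. Indeed, Alford et al. \cite{alford} found that hybrid and nucleonic stars can have nearly the same mass-radius curves. It is thus useful to know exactly which masses and radii are allowed when only a limit on the stiffness is given.

Chakraborty, Rahaman and Mallick \cite{crm} described a hybrid star by two interacting fluids and solved the field equations by imposing a conformal Killing vector. Their star always has $M/R=1/3$, and its central density and pressure are infinite. Later models remove the singularity by prescribing other metric functions \cite{bhar,rej}, so each of them again covers one special family.

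General limits have a longer history. Buchdahl \cite{buchdahl} proved $M/R\leq4/9$, and Heinzle \cite{heinzle} obtained $3/7$ under the dominant energy condition. Rhoades and Ruffini \cite{rr}, and then Chitre and Hartle \cite{hartle}, studied the largest mass of a causal core in a known envelope by variational methods. Lindblom \cite{lindblom} studied the largest redshift. Haensel and Zdunik \cite{hz} and Koranda et al. \cite{ksf} argued that the equation of state (EOS) $p=\rho-\epsilon$ gives the most compact stars, a statement that Lattimer and Prakash \cite{lp} call the maximum compactness conjecture. Cores of constant sound speed, with or without a density jump \cite{ahp}, are now routinely used to compute limiting masses and radii \cite{drischler,blaschke}.

Two works are closest to ours. Fujisawa et al. \cite{fujisawa} arrived at $M/R\leq0.3636403$, now known as the causal Buchdahl bound \cite{alho}. They vary the EOS in one infinitesimal density interval while holding the variables in all other intervals fixed, so the response of the overlying layers is left out. A recent paper \cite{causal} selects candidate extremal equations of state through Pontryagin's necessary condition that the squared sound speed be $0$ or $1$. That condition alone does not restrict the number or position of the phase transitions.

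In this paper we prove a global statement, which covers all stars and not only extremal ones. Any core obeying a stiffness limit has the same radius, mass and boundary pressure as some maximally stiff core with no density jump inside it. The limit may depend on the pressure in the way appropriate to a hybrid star. To our knowledge this theorem is new even for a constant limit. The numerical constants that we quote are taken from the literature.

Section II sets up the model. Section III contains the proofs and applies them to two stiffness limits. Section IV returns to the conformal star and to the nature of the interaction. Section V deals with stability, compactness, redshift and observed masses, and Section VI concludes.

\section{The Model}

With $G=c=1$, we write the metric as
\begin{equation}
ds^2=e^{\nu}dt^2-\frac{dr^2}{1-2m/r}-r^2d\Omega^2 .
\end{equation}
Baryonic and quark matter are perfect fluids with total density $\rho=\rho_b+\rho_q$ and total pressure $p=p_b+p_q$. The Einstein equations give
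\begin{gather}
m'=4\pi r^2\rho,\qquad p'=-(\rho+p)\Gamma, \label{tov}\\
\Gamma(r,m,p)=\frac{\nu'}{2}=\frac{m+4\pi r^3p}{r(r-2m)} .
\end{gather}
Where the fluids coexist they exchange a force density $Q$,
\begin{equation}
p_b'+(\rho_b+p_b)\Gamma=Q,\quad p_q'+(\rho_q+p_q)\Gamma=-Q, \label{int}
\end{equation}
which cancels in (\ref{tov}).

The stiffness limit is described by a convex function $F(p)$ on $p\geq0$, with $F(0)=0$ and $F'(0^+)>0$. We continue it linearly to $p<0$. Our assumption on the matter is that
\begin{equation}
w(r)=\rho-F(p)\quad\text{is non-increasing in } r. \label{w}
\end{equation}
For a barotropic fluid this means $0\leq c_s^2\leq1/F'(p)$, where $c_s^2=dp/d\rho$. Any number of first order transitions is allowed. The choice $F=p/s$ expresses $c_s^2\leq s$.

Condition (\ref{w}) also covers interacting mixtures. Let the quarks obey the bag EOS $p_q=(\rho_q-4B)/3$, and let $0\leq dp_b/d\rho_b\leq s$ with $s\geq1/3$. If neither density increases outwards, then
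$w=(\rho_b-p_b/s)+(\rho_q-p_q/s)$
is non-increasing, whatever the form of $Q$.

By an \emph{admissible core} we mean a Lipschitz solution of (\ref{tov}) on $[0,r_0]$ which satisfies (\ref{w}) and has $m(0)=0$, bounded $\rho$, $2m<r$ for $r>0$, and $\rho,p>0$ for $r<r_0$. Its \emph{boundary data} are $r_0$, $m_0=m(r_0)$ and $p_0=p(r_0)$. We put $p_c=p(0)$ and $w_0=w(r_0^-)$, and take $w$ right continuous. If $p_0=0$, the core is a whole star of radius $R=r_0$, mass $M=m_0$ and surface density $w_0$. A \emph{reference core} is an admissible core with constant $w$, that is,
\begin{equation}
\rho=\epsilon+F(p). \label{ref}
\end{equation}

In an admissible core $p$ and $\rho$ decrease outwards, and at every radius
\begin{equation}
4\pi r^3\rho\leq3m,\qquad \frac{2m}{r}\leq\frac89,\qquad m^2\leq8\pi p_c r^4 . \label{basic}
\end{equation}
The first inequality is immediate. The second is Buchdahl's theorem for non-negative pressure and non-increasing density \cite{buchdahl}. The third follows, as in Newtonian theory \cite{chandra39}, by integrating $-p'\geq\rho m/r^2\geq[m^2/(8\pi r^4)]'$.

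We shall regard $p_c$ and the bounded function $w(r)$ as the free data. With $x=m/r^3$ and $\rho=F(p)+w$, equations (\ref{tov}) become
\begin{align}
x(r)&=4\pi\int_0^1\xi^2\rho(\xi r)\,d\xi ,\nonumber\\
p(r)&=p_c-\int_0^r(\rho+p)\frac{\xi(x+4\pi p)}{1-2\xi^2x}\,d\xi . \label{volterra}
\end{align}
This Volterra system is regular at the centre and has the following standard properties.

(i) The solution is unique. By Gronwall's inequality it persists on $[0,r_0]$, and $(m,p)$ converge uniformly, when $p_c$ is approximated, $w$ is approximated boundedly almost everywhere, and $F$ is approximated locally uniformly with locally bounded slopes.

(ii) If $F$ is $C^1$ and $(p_c,w)$ depend affinely on finitely many parameters, then $(x,p)$ are $C^1$ in these parameters in the supremum norm.

(iii) Consider admissible cores with uniformly bounded $p_c$ and $w$, whose radii tend to a positive limit. By (\ref{basic}), $m$ and $p$ are uniformly Lipschitz. The theorems of Helly and Arzel\`a--Ascoli give a subsequence converging to a solution with non-increasing $w$ and $2m/r\leq8/9$. Here $F$ may vary as in (i).

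\section{Results}

In the first three subsections $F$ is $C^1$. We write $h=\rho+p$ and $k(r)=F'(p(r))$. Since $F$ is convex, $k$ is positive and non-increasing in $r$.

\subsection{Response of the boundary data}

Let us vary the data $(p_c,w)$ of an admissible core. The linearized equations are
\begin{align}
\delta m'&=4\pi r^2(k\,\delta p+\delta w),\nonumber\\
\delta p'&=-h\Gamma_m\delta m-[(1+k)\Gamma+h\Gamma_p]\delta p-\Gamma\delta w,
\end{align}
where subscripts on $\Gamma$ denote partial derivatives,
\[
\Gamma_m=\frac{1+8\pi r^2p}{(r-2m)^2},\qquad \Gamma_p=\frac{4\pi r^2}{r-2m}.
\]
As in optimal control theory \cite{pontryagin}, we take a nonzero solution of the adjoint system
\begin{align}
\alpha'&=h\Gamma_m\beta,\nonumber\\
\beta'&=-4\pi r^2k\alpha+[(1+k)\Gamma+h\Gamma_p]\beta . \label{adj}
\end{align}
Then $(\alpha\,\delta m+\beta\,\delta p)'=\sigma\,\delta w$, with
\begin{equation}
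\sigma=4\pi r^2\alpha-\Gamma\beta .
\end{equation}

Near the centre $\Gamma$ and $\Gamma_p$ are $O(r)$, while $\Gamma_m=O(r^{-2})$. Let $\bar\beta(r)$ be the maximum of $|\beta|$ on $[r,r_0]$. Equations (\ref{adj}) give $|\alpha|\leq{\rm const}\,(1+\bar\beta/r)$, and then $|\beta'|\leq{\rm const}\;r(1+\bar\beta)$. Hence $\beta$ is bounded, $\beta(0)$ exists, $\alpha=O(1/r)$ and $\sigma=O(r)$. Since $\delta m=O(r^3)$, we get
\begin{equation}
\alpha(r_0)\delta m_0+\beta(r_0)\delta p_0=\beta(0)\delta p_c+\int_0^{r_0}\!\sigma\,\delta w\,dr . \label{green}
\end{equation}
The response to a unit increase of $w$ inside the radius $r$ is therefore
\begin{equation}
\Psi(r)=\int_0^r\sigma\,d\xi .
\end{equation}

Using $\Gamma'=\Gamma_r+4\pi r^2\rho\,\Gamma_m-h\Gamma\Gamma_p$ and $8\pi r\alpha=2(\sigma+\Gamma\beta)/r$, we can rewrite (\ref{adj}) as
\begin{align}
\beta'&=(\Gamma+h\Gamma_p)\beta-k\sigma,\nonumber\\
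\sigma'&=\Big(\frac2r+k\Gamma\Big)\sigma+\frac{N}{r^2}\beta, \label{sb}
\end{align}
where $N=2r\Gamma+4\pi r^4p\,\Gamma_m-r^2\Gamma_r-r^2\Gamma^2$. To evaluate $N$, put $u=m/r$, $P=4\pi r^2p$, $D=1-2u$ and $\gamma=r\Gamma=(u+P)/D$. Then
\[
r^2\Gamma_m=\frac{1+2\gamma}{D},\qquad r^2\Gamma_r=\frac{3P-2\gamma(1-u)}{D}.
\]
With $(1-u+P)/D=1+\gamma$ these give
\begin{equation}
N=\gamma^2+4\gamma-\frac{2P}{D}=\gamma^2+\frac{4u+2P}{D}>0. \label{N}
\end{equation}
Finally we define
\[
f=\exp\int_0^r(\Gamma+h\Gamma_p)\,d\xi,\qquad K=\int_0^rk\Gamma\,d\xi,
\]
and $\zeta=\beta/f$, $\eta=\sigma e^{-K}/r^2$. Equations (\ref{sb}) take the Sturm form
\begin{equation}
\zeta'=-\frac kf\,\sigma=-\frac{kr^2e^K}{f}\,\eta,\qquad \eta'=\frac{Nfe^{-K}}{r^4}\,\zeta . \label{sturm}
\end{equation}
For constant $w$ this is a form of Chandrasekhar's radial pulsation equation at zero frequency \cite{chandra64}. The fact that we shall exploit is that $f/k$ is non-decreasing.

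\subsection{Sign of the response}

We first fix a small radius that works for all admissible cores with $p_c\leq\bar p$. By (\ref{basic}),
\[
u\leq r\sqrt{8\pi\bar p},\quad P\leq4\pi\bar p\,r^2,\quad D\geq\tfrac19,\quad h\Gamma_p\leq3\Gamma .
\]
So there is a constant $c$, depending only on $\bar p$, such that $\Gamma\leq c$, $N\leq cr$ and $1\leq f\leq e^{4cr}$ for $r\leq\bar p^{-1/2}$. We choose $a_0=a_0(\bar p,F)$ in $(0,\bar p^{-1/2}]$ with
\begin{equation}
F'(\bar p)\,c\,a_0\,e^{4ca_0}<3 . \label{a0}
\end{equation}
Let $0<a\leq a_0$ and $a<r_0$, and suppose that
\begin{equation}
\beta(0)\geq0,\qquad \Psi\leq0\ \text{ on }[a,r_0]. \label{hyp}
\end{equation}

The functions $\sigma$ and $\beta$ cannot vanish together. By (\ref{sb}) and (\ref{N}), every zero of $\sigma$ in $(0,r_0]$ is thus simple, and $\sigma'$ has the sign of $\beta$ there. We call the zero descending if $\beta<0$, and show that no such zero exists.

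Suppose first that $r_d\leq a$ is a descending zero. Normalize the solution by a positive factor so that $\zeta(r_d)=-1$. As $\zeta(0)\geq0$, the function $\zeta$ has a last zero $r_z$ in $[0,r_d)$. On $(r_z,r_d)$ equations (\ref{sturm}) give $\eta'<0$, hence $\eta>0$, hence $-1\leq\zeta<0$. Integrating them from $r_d$, and using that $K$ increases, we obtain
\begin{align*}
1&=\int_{r_z}^{r_d}\frac{kr^2e^{K}}{f}\int_r^{r_d}\frac{Nfe^{-K}}{\xi^4}|\zeta|\,d\xi\,dr\\
&\leq F'(\bar p)e^{4ca}\int_0^ar^2\!\int_r^a\frac{c\,d\xi}{\xi^3}\,dr=\frac{F'(\bar p)\,c\,a\,e^{4ca}}{3}.
\end{align*}
This contradicts (\ref{a0}).

Suppose next that there is a descending zero in $(a,r_0]$, and let $r_2$ be the first one. Between two ascending zeros there is a descending one, so $\sigma$ has at most one zero in $(0,r_2)$. If it has none, then $\sigma>0$ there and $\Psi(r_2)>0$. If it has one, at $r_1$, then $\sigma<0$ on $(0,r_1)$ and $\sigma>0$ on $(r_1,r_2)$. Since $f/k$ is non-decreasing, on both intervals
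\[
\sigma=-\frac fk\,\zeta'\geq-\frac{f(r_1)}{k(r_1)}\,\zeta' .
\]
Integration gives
\begin{equation}
\Psi(r_2)\geq\frac{f(r_1)}{k(r_1)}\,[\zeta(0)-\zeta(r_2)]>0 . \label{key}
\end{equation}
Both possibilities contradict (\ref{hyp}).

It follows that $\sigma$ has at most one zero in $(0,r_0]$, and that it is ascending. So $\Psi$ is either strictly monotone, or strictly decreasing and then strictly increasing. As $\Psi(0)=0$ and $\Psi(r_0)\leq0$, we have shown that (\ref{hyp}) implies
\begin{equation}
\Psi(r)<0\quad\text{for }0<r<r_0 . \label{neg}
\end{equation}

\subsection{Deformation of a core}

Keep $a$ as above and assume $w(a^-)>w_0$. Then the restriction $\mu$ of the measure $-dw$ to $[a,r_0)$ is positive and not zero. Let $\chi_y(r)$ be $1$ for $r<y$ and $0$ otherwise. Consider the variations
\begin{equation}
\delta p_c\leq0,\qquad \delta w=\sum_j A_j\chi_{y_j}-A\int\chi_y\,d\mu(y), \label{cone}
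\end{equation}
where the sum is finite, $A_j,A\geq0$ and $a\leq y_j<r_0$. Small variations of this kind keep $w$ non-increasing. They leave $w_0$ unchanged and add only a constant to $w$ on $(0,a)$.

Their images $(\delta m_0,\delta p_0)$ form a convex cone in the plane. If this cone were not the whole plane, it would lie in a half plane $\alpha_0\delta m_0+\beta_0\delta p_0\leq0$ with $(\alpha_0,\beta_0)\neq0$. Solve (\ref{adj}) with these values at $r_0$. Applying (\ref{green}) to each type of variation in (\ref{cone}), we get
\[
\beta(0)\geq0,\qquad\Psi\leq0\text{ on }[a,r_0],\qquad\int\Psi\,d\mu\geq0 .
\]
The first two conditions are (\ref{hyp}), and the third then contradicts (\ref{neg}). The cone is therefore the whole plane.

Choose three variations (\ref{cone}) whose images satisfy $v_1+v_2+v_3=0$, with $v_1,v_2$ independent. Let $v_0$ be the image of $\delta w=1$, $\delta p_c=0$. For any real $d$, the equation $v_0+\sum\bar\kappa_iv_i=(d,0)$ has a solution with all $\bar\kappa_i>0$, because a common constant can be added to the $\bar\kappa_i$.

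Now add the constant $\tau$ to $w$, and add the three variations to $(p_c,w)$ with coefficients $\kappa_1$, $\kappa_2$ and $\kappa_3=\tau\bar\kappa_3$. By (ii) and the implicit function theorem, there are $\kappa_{1,2}=\tau\bar\kappa_{1,2}+o(\tau)$ for which the exact solution has
\begin{gather}
m(r_0)=m_0+\tau d,\qquad p(r_0)=p_0,\nonumber\\
w(r_0^-)=w_0+\tau . \label{open}
\end{gather}
For small $\tau>0$ all $\kappa_i$ are positive. So the new $w$ is non-increasing and the central pressure has not risen.

It remains to check positivity. The original core has $x\geq m_0/r_0^3>0$, so $x+4\pi p>0$ and $\Gamma>0$ persist. Also $F(p_0)+w_0+\tau>0$. Hence $p'<0$ wherever $p$ is above, at, or slightly below $p_0$, and $p$ cannot return to $p_0$ after reaching it. Therefore $p>p_0$ and $\rho>0$ for $r<r_0$. The deformed core (\ref{open}) is admissible.

\subsection{Replacement of the core}

We now construct, in three steps, a reference core with the boundary data of a given admissible core.

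First let $F$ be $C^1$, $p_0>0$ and $\rho(r_0^-)>0$. Let $w$ be constant on $(0,a)$, where $a\leq a_0(p_c,F)$ and $a<r_0$. Let $\mathcal S$ be the set of admissible cores which have the given boundary data and central pressure at most $p_c$, and whose function $\tilde w$ is constant on $(0,a)$ with $\tilde w(r_0^-)\geq w_0$. It contains the given core, and all its members satisfy
\[
w_0\leq\tilde w\leq\frac{3m_0}{4\pi a^3},\quad p\geq p_0>0,\quad\rho\geq F(p_0)+w_0>0 .
\]
By (iii), a sequence maximizing $\tilde w(r_0^-)$ has a subsequential limit in $\mathcal S$. By monotonicity the limit function $\tilde w$ is everywhere at least equal to the supremum, so the supremum is attained. If this $\tilde w$ were not constant on $(0,r_0)$, we would have $\tilde w(a^-)>\tilde w(r_0^-)$. Then (\ref{open}) with $d=0$ would give a member of $\mathcal S$ with larger $\tilde w(r_0^-)$. The maximizer is therefore a reference core, with $\epsilon\geq w_0$.

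Next let $F$ and $w$ be general, still with $p_0>0$ and $\rho(r_0^-)>0$. Mollifying $F$ and subtracting a constant gives smooth convex $F_n\to F$ with $F_n(0)=0$ and $F_n'>0$. Choose $a_n\to0$ with $a_n\leq a_0(p_c,F_n)$, and put $w_n(r)=w(\max\{r,a_n\})$. By (i), for large $n$ the data $(p_c,w_n)$ define a core admissible for $F_n$. Its boundary data converge to the given ones, and its boundary pressure and density are positive. The first step replaces it by a reference core with central pressure at most $p_c$ and
\[
w_0\leq\epsilon_n\leq\frac{3m_n(r_0)}{4\pi r_0^3}.
\]
We pass to the limit by (iii).

Finally, for an arbitrary admissible core, apply the second step on $[0,r_n]$ with $r_n\uparrow r_0$ and use (iii) again. The limit satisfies (\ref{ref}), has the given boundary data, and has $\rho,p\geq0$. In it $h=\epsilon+F(p)+p$ obeys $|h'|\leq{\rm const}\;h$. So $h$ cannot vanish unless it vanishes identically, which $m_0>0$ excludes. Thus $p$ and $\rho$ decrease strictly and are positive for $r<r_0$. We have proved our main result.

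\medskip
\noindent\textbf{Theorem 1.} \emph{For every admissible core there is a reference core $\rho=\epsilon+F(p)$ with the same radius, mass and boundary pressure, with $\epsilon\geq w_0$, and with central pressure at most $p_c$.}
\medskip

Suppose that the EOS $\rho_e(p)$ of an envelope is prescribed for $p\leq p_0$, and that the core is admissible with $\rho(r_0^-)\geq\rho_e(p_0)$. The reference core fits into the very same envelope, so the metric for $r\geq r_0$ is unchanged. Conversely, reference cores are admissible. Hence \emph{the set of all possible $(M,R)$ is exactly the set obtained from}
\begin{equation}
\rho=\rho_e(p_0)+\Delta+F(p)-F(p_0)\qquad(p>p_0), \label{css}
\end{equation}
\emph{as the jump $\Delta\geq0$ and the central pressure vary.} No stiffness condition is needed in the envelope.

For whole stars we can go down to a single EOS. Take an admissible star with surface density at least $\rho_*>0$. Replace it by a reference star with $\epsilon\geq\rho_*$. Multiply $r$ and $m$ by $L=\sqrt{\epsilon/\rho_*}\geq1$, and divide $\rho$ and $p$ by $L^2$. This preserves (\ref{tov}), $M/R$ and $p_cR^2$. The enlarged star has
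\[
w=\rho_*+L^{-2}F(L^2p)-F(p),
\]
which is non-decreasing in $p$ because $F$ is convex. It is therefore admissible, with surface density $\rho_*$, and the two operations can be repeated.

We obtain reference stars with $R_{n+1}=R_n\sqrt{\epsilon_n/\rho_*}$ and fixed $M/R$, along which $p_c$ and $p_cR^2$ do not increase. The radii are non-decreasing and bounded, since $4\pi\rho_*R_n^2/3\leq M/R$. Hence $\epsilon_n\to\rho_*$. Taking a limit as in the third step gives the following result.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every admissible star with surface density at least $\rho_*>0$ there is a star with $\rho=\rho_*+F(p)$ that has the same $M/R$, no smaller $M$ and $R$, and no larger $p_cR^2$.}

\subsection{Case 1: $c_s^2\leq s$}

Here $F=p/s$. Let $X_s(z)$ and $Y_s(z)$ be the radius and mass of the star with $\rho=1+p/s$ and central pressure $z>0$. They are bounded, by (\ref{basic}). By Theorem 1 and scaling, the admissible stars with surface density at least $\rho_*\geq0$ fill exactly the region
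\begin{equation}
(R,M)=\frac{(X_s(z),Y_s(z))}{\sqrt\epsilon},\qquad z,\epsilon>0,\quad\epsilon\geq\rho_* .
\end{equation}
Moreover one can take $\epsilon z\leq p_c$. Consequently
\begin{gather}
\frac MR\leq C_s\equiv\sup_z\frac{Y_s}{X_s}, \label{C}\\
M\sqrt{\rho_*}\leq\sup_zY_s,\qquad R\sqrt{\rho_*}\leq\sup_zX_s, \label{MR}\\
p_cR^2\geq\inf\Big\{zX_s^2:\ \frac{Y_s}{X_s}=\frac MR\Big\}. \label{pc}
\end{gather}
None of the right hand sides can be improved, because reference stars are admissible. The bounds (\ref{C}) and (\ref{pc}) also hold when the surface density vanishes.

Equality in (\ref{C}) or (\ref{MR}) is possible only for a reference star. Indeed, if $w$ is not constant, then $w(a^-)>w_0$ for small $a$. Equation (\ref{open}) with $d=1$ then gives an admissible star of the same radius with larger mass and larger surface density.

\subsection{Case 2: quark core and baryonic mantle}

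Let $c_s^2\leq1$ below a pressure $p_t$, and let $c_s^2\leq1/3$ above it, as for bag model quark matter. This is (\ref{w}) with the convex function $F=p+2\max\{p-p_t,0\}$. The reference EOS is
\begin{equation}
\rho=\begin{cases}\epsilon+p,&p\leq p_t,\\ \epsilon-2p_t+3p,&p\geq p_t.\end{cases} \label{hyb}
\end{equation}
It describes a bag model core with $4B=\epsilon-2p_t$, joined without a density jump to a mantle of maximally stiff matter.

By Theorem 1, the hybrid stars with surface density at least $\rho_*$ have exactly the masses and radii of the stars (\ref{hyb}) with $\epsilon\geq\rho_*$. By Theorem 2, for $\rho_*>0$ the suprema of $M$, $R$ and $M/R$ over all these hybrid stars are those of the single sequence $\epsilon=\rho_*$. Latent heat, mixed phases and further transitions cannot enlarge the region. With a prescribed crust, the exact region is given by (\ref{css}).

These stars also belong to Case 1 with $s=1$. If $p_c>p_t$, then $\rho-p$ is not constant. So every star that actually has such a quark core satisfies $M/R<C_1$ strictly.

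\section{Discussion of the results}

The matter of Ref.~\cite{crm} consists of bag model quarks and baryons with $p_b=\omega\rho_b+b$. That paper finds $\omega=1$. However, its two interaction equations have right hand sides $\omega Q$ and $-Q$ when written in the form (\ref{int}), so their sum forces $(\omega-1)Q=0$. With a common normalization no such restriction arises. Case 1 with $s=1$ covers every $0\leq\omega\leq1$ when the densities do not increase outwards.

For $\omega=s=1$ we have
\begin{equation}
w=\rho-p=\frac{2\rho_q+4B}{3}-b . \label{wq}
\end{equation}
The reference stars are thus the stars of uniform quark density. Given a reference star, choose any constant $0<\rho_q\leq\epsilon$, put $\rho_b=\rho-\rho_q$, and fix $b$ from $w=\epsilon$. This gives a regular solution of the two fluid equations, with
\begin{equation}
Q=-\frac43(\rho_q-B)\,\Gamma . \label{Q}
\end{equation}
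As in Ref.~\cite{crm}, it is the total pressure that vanishes at the surface. The bounds of Case 1 with $s=1$ are therefore sharp within this two fluid model.

In our notation the conformal star of Ref.~\cite{crm} is
\begin{equation}
\rho=\frac1{16\pi r^2}+\frac\epsilon2,\quad p=\frac1{16\pi r^2}-\frac\epsilon2,\quad\Gamma=\frac1r,
\end{equation}
with $R=3M=(8\pi\epsilon)^{-1/2}$. It is the singular solution of the same EOS, found earlier by Buchdahl and Land \cite{land}. The value $M/R=1/3$ is thus a consequence of the assumed symmetry and is not required by the matter.

The geometry of these stars depends on $\rho_q$ and $b$ only through $\epsilon$. If $\epsilon>B$, equation (\ref{Q}) shows that one and the same space time can have $Q>0$, $Q=0$ or $Q<0$. Mass and radius therefore cannot fix the sign of the interaction unless $b$ is known independently. Also, for uniform quark density the repulsive case $Q>0$, favoured in Ref.~\cite{crm}, requires $\rho_q+p_q<0$.

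\section{Tests of the model}

\subsection{Stability}

For barotropic matter with $F'\geq1$, condition (\ref{w}) includes both microscopic stability and causality. Radial stability has not been assumed, so all our bounds hold in particular for stable stars. The maximum mass of the EOS $p=\rho-\epsilon$ is reached at the end of its stable branch \cite{alho}, so stability does not lower that mass bound.

We have not shown that the replacement preserves radial stability. In particular, the stronger limit $R\geq2.824M$ conjectured for stable stars \cite{lp,lattimer} is not proved here.

\subsection{Compactness}

The constant $C_1$ refers to a single one parameter sequence of stars. Fujisawa et al. \cite{fujisawa} integrated this sequence numerically and found $C_1\simeq0.3636403$, at $p_c/\rho_c\simeq0.8386$. Equation (\ref{C}) proves that $C_1$ bounds all causal barotropic stars, and also the interacting mixtures of Section II with $s=1$.

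As a check, in the formal limit $s\to\infty$ the reference stars have uniform density. Then (\ref{C}) becomes $M/R\leq4/9$, and (\ref{pc}) becomes the classical statement that the uniform star has the least central pressure for given $M$ and $R$ \cite{buchdahl}.

\subsection{Surface gravitational red shift}

The surface redshift $Z=(1-2M/R)^{-1/2}-1$ increases with the compactness. Its sharp bound is therefore
\begin{equation}
Z\leq(1-2C_s)^{-1/2}-1 .
\end{equation}
For $s=1$ this is about $0.915$, against the fixed value $0.732$ of the conformal star.

\subsection{Comparison with available data}

Lattimer \cite{lattimer} gives $\sup Y_1\simeq0.08513$ and $\sup Y_{1/3}\simeq0.05169$. The conformal star has $M\sqrt\epsilon\simeq0.0665$, so regular stars of the same matter can be $28\%$ heavier. For $s=1$, equation (\ref{MR}) reads
\begin{equation}
M\lesssim4.09\,M_\odot\left(\frac{150\ {\rm MeV/fm^3}}{\rho_*}\right)^{1/2}.
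\end{equation}
A measured mass thus limits the surface density of a self-bound star. Table \ref{tab} lists the limits that follow from the central values of three measured masses \cite{demorest,antoniadis,fonseca}. In Case 2 the sharp limit lies between the two columns. For the two fluid model with $\omega=1$, the column $s=1$ bounds the surface value of (\ref{wq}), whatever the interaction.

\begin{table}
\caption{Upper limits on the surface density, in ${\rm MeV/fm^3}$.}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
Compact star & Mass ($M_\odot$) & $s=1$ & $s=1/3$\\ \hline
PSR J1614$-$2230 & $1.97\pm0.04$ & 647 & 238\\ \hline
PSR J0348$+$0432 & $2.01\pm0.04$ & 621 & 229\\ \hline
PSR J0740$+$6620 & $2.08\pm0.07$ & 580 & 214\\ \hline
\end{tabular}
\end{table}

\section{Concluding remarks}

We asked which masses and radii a regular hybrid star can have when only its stiffness is limited. The answer is that they are exactly those of the reference stars, for any envelope and for any sound speed limit that does not increase with pressure. A search over all equations of state and interactions thereby reduces to two parameters. For self-bound stars, the largest mass, radius and compactness all come from one EOS.

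The proof rests on inequality (\ref{key}), which accounts for the response of the whole star to a density jump. It shows that a core with non-constant $w$ can always be deformed in every direction of its boundary mass and pressure, so that it is never extremal.

We have treated static stars with isotropic pressure. Sound speed limits that increase with pressure are not covered, since $f/k$ need not then be monotone. That case and the sharp compactness of radially stable stars are left for future work.

\end{document}
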